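\documentclass[seceq]{ptptex}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\qs}{Q_\mathrm{s}}
\newcommand{\as}{{\alpha_\mathrm{s}}}
\newcommand{\nc}{{N_\mathrm{c}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\xt}{{\boldsymbol{x}}}
\newcommand{\yt}{{\boldsymbol{y}}}
\newcommand{\zt}{{\boldsymbol{z}}}
\newcommand{\bt}{{\boldsymbol{b}}}
\newcommand{\rt}{{\boldsymbol{r}}}
\newcommand{\kt}{{\boldsymbol{k}}}
\newcommand{\ut}{{\boldsymbol{u}}}
\newcommand{\vt}{{\boldsymbol{v}}}
\newcommand{\Kt}{{\boldsymbol{K}}}
\newcommand{\nr}[1]{(\ref{#1})}

\title{Multiplicity fluctuations in the glasma at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{%
In the glasma flux tube picture the gluon multiplicity has a relative variance $1/k$ that falls with energy like $1/\qs^2$. We compute $k$ with the fluctuations evolved by the nonlinear JIMWLK equation, without a Gaussian truncation. We work at fixed coupling and leading order in $1/\nc^2$, with $k_\perp$-factorized gluon production. The parameter $k$ then has a finite high energy limit. To leading logarithmic accuracy in the infrared cutoff the limit is $\nc^2Q_0^2S_\perp/(2\pi)$, where $Q_0$ is the scale of the McLerran--Venugopalan initial condition. The limiting normalized correlation between two rapidities is within 9\% of $1/k$ at any separation.
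}

\begin{document}

\maketitle

\section{Introduction}

The gluons liberated in a high energy nuclear collision initially form a strong classical field, the glasma. In the Color Glass Condensate description this field is determined by the Wilson lines of the two nuclei. These are random, and their distribution changes with energy according to the JIMWLK equation. Their typical transverse momentum is the saturation scale $\qs$, which grows like a power of the energy. At leading order in the coupling, the fluctuations of the gluon multiplicity are inherited from those of the Wilson lines.

Gelis, Lappi and McLerran~\cite{GLM} computed these fluctuations to lowest order in Gaussian color sources, cutting off the infrared divergences at $\qs$. As described in Ref.~\cite{Lappi}, the outcome is a negative binomial distribution with
\begin{equation}\label{eq:old}
k\approx\frac{(\nc^2-1)\qs^2S_\perp}{2\pi},\qquad \bar n=f_N\frac{\qs^2S_\perp}{\as},
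\end{equation}
where $S_\perp$ is the transverse area. One reads $k$ as a number of independent \emph{flux tubes}, and concludes that it grows like a power of the energy. The same scaling is found when an evolved gluon distribution is inserted into Gaussian correlators~\cite{DGLV,TV}, and it is used in comparisons of RHIC with the LHC~\cite{Giacalone}.

Several later results bear on this conclusion. Kovner and Skokov~\cite{KS} expect an energy independent width for a \emph{dilute} projectile, while noting that saturation may replace their infrared cutoff by $\qs$. In the nonlinear McLerran--Venugopalan (MV) model, without evolution, the energy density correlator has a $1/r^2$ tail~\cite{AGM}. JIMWLK evolution violates Gaussian factorization at the order in $1/\nc$ that matters for correlations~\cite{DJM,LT}. Fluctuations in the orientation of the initial condition were found numerically to die out exponentially in rapidity~\cite{KL}. In the dipole cascade of a dilute hadron, on the other hand, Mueller and Munier~\cite{MM} have argued that early fluctuations shift the saturation scale permanently.

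We shall show that a mechanism of this last kind controls the multiplicity fluctuations of two dense nuclei evolved with JIMWLK. At leading order in $1/\nc^2$ the parameter $k$ does not grow like $\qs^2$. It converges to a finite value, which has the form \nr{eq:old} with $\qs$ replaced by a scale $Q_0$ of the \emph{initial condition}. Equation~\nr{eq:old} therefore underestimates the relative variance by a factor that grows without bound.

We define the calculation in Sec.~\ref{sec:setup}. In Sec.~\ref{sec:front} we find how the evolved dipole amplitude responds to a perturbation at an earlier rapidity, and in Sec.~\ref{sec:noise} we estimate the perturbations that actually occur. The two are combined in Sec.~\ref{sec:mult} to obtain $k$. Correlations between different rapidities are the subject of Sec.~\ref{sec:rap}.

\section{Gluon correlations at large $\nc$}
\label{sec:setup}

We consider two independent, identical nuclei that are uniform over a large area $S_\perp$, and we drop edge effects. All rapidities are multiplied by the fixed coupling $\as\nc/\pi$. We keep the leading order in $1/\nc$ at fixed rapidity $Y$, and then let $Y\to\infty$. The dipole operator is $\hat S_{\xt\yt}=\trace(V_\xt V_\yt^\dag)/\nc$. Its mean is $S_Y(r)=1-T_Y(r)$, with $r=|\xt-\yt|$.

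At $Y=0$ the Wilson lines are those of the MV model, $V_\xt=\mathrm{P}\exp\,i\int_0^1\ud B_\xt(t)$, with
\begin{equation}
\langle\ud B^a_\xt\,\ud B^b_\yt\rangle=\delta^{ab}g^4\mu^2\,\ud t\int\frac{\ud^2\kt}{(2\pi)^2}\frac{e^{i\kt\cdot(\xt-\yt)}}{(\kt^2+m^2)^2}.
\end{equation}
We define
\begin{equation}
Q_0^2=\frac{\nc g^4\mu^2}{4\pi},\qquad L=\ln\frac{Q_0^2}{m^2},
\end{equation}
assume $L\ge1$, and choose units in which $Q_0^2L=8$. The initial saturation scale is then of order one, and
\begin{equation}\label{eq:gamma}
S_0=e^{-\Gamma},\qquad \Gamma(r)=\frac4L\int_0^r\ud u\,uK_0(mu)\asymp\frac{\ell(r)}{L}\min(r,1/m)^2 .
\end{equation}
Here $\ell(r)=1+\max\{0,-\ln(m^2r^2)\}$, so that $\ell(1)\asymp L$. The sign $\asymp$ means equality up to constant factors. These factors, and the positive constants $c$ and $C$, are independent of $Y$ and $L$ unless we say otherwise. It follows from \nr{eq:gamma} that $\Gamma$ is increasing and that
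\begin{equation}\label{eq:init}
c\min(r^2,1)\le T_0(r)\le\min(Cr^{7/4},1),\qquad |(r\partial_r)^j\Gamma|\le C_j\Gamma .
\end{equation}
For $L\to\infty$ both $\Gamma$ and $r\Gamma'/2$ tend to $r^2$, uniformly on bounded intervals.

For the evolution we use the Langevin form of JIMWLK~\cite{LM},
\begin{equation}
V_\xt\to\exp\Big[\frac{-i}{\sqrt{\pi\nc}}\int_\zt\Kt_{\xt-\zt}\cdot V_\zt\,\ud\boldsymbol{\xi}_\zt V_\zt^\dag\Big]\,V_\xt\,
\exp\Big[\frac{i}{\sqrt{\pi\nc}}\int_\zt\Kt_{\xt-\zt}\cdot\ud\boldsymbol{\xi}_\zt\Big],
\end{equation}
where $\Kt_\xt=\xt/\xt^2$ and the components of $\ud\boldsymbol{\xi}$ are white noises of variance $\ud Y$. For the dipole this gives the It\^o equation
\begin{align}
\ud\hat S_{\xt\yt}&=\frac{\ud Y}{2\pi}\int_\zt\frac{(\xt-\yt)^2}{(\xt-\zt)^2(\zt-\yt)^2}\big(\hat S_{\xt\zt}\hat S_{\zt\yt}-\hat S_{\xt\yt}\big)+\ud M_{\xt\yt},\label{eq:sbk}\\
\ud M_{\xt\yt}&=\frac{i}{\sqrt{\pi\nc^3}}\int_\zt(\Kt_{\xt-\zt}-\Kt_{\yt-\zt})\cdot\trace\big[\ud\boldsymbol{\xi}_\zt\big(V_\yt^\dag V_\xt-V_\zt^\dag V_\xt V_\yt^\dag V_\zt\big)\big].\label{eq:dm}
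\end{align}
The noise $\ud M$ and the initial fluctuation of $\hat S$ are both of order $1/\nc$. Thus $S_Y$ obeys the Balitsky--Kovchegov (BK) equation, and the covariance of $\hat S$ at order $1/\nc^2$ is obtained by linearizing \nr{eq:sbk} around $S_Y$. This keeps all orders in the color sources and assumes no Gaussian distribution for them at $Y>0$.

For the multiplicity per unit rapidity in a given event we use $k_\perp$-factorization in the form of Ref.~\cite{KT}, with the prefactor $1/p_\perp^2$ regulated to $1/(p_\perp^2+m^2)$. After integration over the gluon momentum it reads
\begin{equation}\label{eq:n}
n(y)\propto\int\ud^2\bt\,\ud^2\rt\,K_0(mr)\,\nabla_\rt^2|\hat S^{(1)}|^2\,\nabla_\rt^2|\hat S^{(2)}|^2 .
\end{equation}
The dipoles have size $\rt$ and center $\bt$, and the two nuclei are evolved to $Y+y$ and $Y-y$. Its first order fluctuation is a sum of two terms, in each of which one nucleus is replaced by its average. These terms extend to strong fields the ``rainbow'' diagrams from which \nr{eq:old} was derived. We define
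\begin{equation}
\frac1{k(Y)}=\frac{\langle\delta n(0)^2\rangle}{\bar n(0)^2},\qquad\delta n=n-\bar n ,
\end{equation}
which is the normalized second factorial cumulant. Equation~\nr{eq:n} is an approximation for two dense nuclei, and we return to the full classical multiplicity at the end of Sec.~\ref{sec:mult}.

\section{The saturation front and its response}
\label{sec:front}

The BK equation is solved by the dipole cascade~\cite{dipole}. Let a dipole of unit size split with the kernel in \nr{eq:sbk} over a rapidity $Y$. We denote the resulting sizes by $w_i$ and the average over cascades by $\E$. Then
\begin{equation}\label{eq:cascade}
S_Y(r)=\E\prod_iS_0(rw_i),\qquad\E\sum_iw_i^{2\gamma}=e^{\chi(\gamma)Y}\quad(0<\gamma<1),
\end{equation}
where $\chi$ is the BFKL eigenvalue. Let $\gamma_s=0.6275\ldots$ solve $\gamma\chi'=\chi$, and put
\begin{equation}
\lambda=\frac{\chi(\gamma_s)}{\gamma_s},\qquad q_Y^2=e^{\lambda Y}(1+Y)^{-3/(2\gamma_s)},\qquad W_Y=\Big(\sum_iw_i^{3/2}\Big)^{2/3}.
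\end{equation}
Note that $w_i\le W_Y$ and $q_{Y-Y'}q_{Y'}\le q_Y$. It is well known that $S_Y$ approaches a traveling wave with $\qs\propto q_Y$~\cite{wave}. We need this fact with uniform bounds. They follow from two results of Madaule~\cite{Madaule} (Theorem 1.1 and Proposition 2.1), which build on work of A\"id\'ekon~\cite{Aidekon}.

These results concern a branching random walk, which may have infinitely many children and which we take to survive with probability one. Assume that the positions $U_i$ in the first generation are non-lattice, with $\E\sum e^{-U_i}=1$, $\E\sum U_ie^{-U_i}=0$ and $\E\sum U_i^2e^{-U_i}<\infty$. Assume also that $\sum(1+\max\{U_i,0\})e^{-U_i}$ has a finite moment of some order $p>1$. In generation $j$ put $v_i=j^{3/2}e^{-U_i}$. Then the following holds.
\begin{itemize}
\item[(a)] As $j\to\infty$, the $v_i$ converge in law, as a point process on $(0,\infty)$, to the points $Z\,\omega_l\,d_{ll'}$. Here $Z>0$ is a random variable, the $\omega_l$ form a Poisson process of intensity proportional to $\ud\omega/\omega^2$, and the $\{d_{ll'}\}_{l'}$ are identically distributed nonempty clusters. All of these are independent.
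\item[(b)] For $\beta>1$, $j>1$ and $x\ge1$, the probability that $(\sum v_i^\beta)^{1/\beta}\ge e^x$ is at most $C_\beta(1+x)e^{-x}$.
\end{itemize}

We apply this to $U_i=\chi(\gamma_s)Y-2\gamma_s\ln w_i$ at the multiples of a rapidity step. The distribution is non-lattice, and the three conditions on the means follow from \nr{eq:cascade}. For the last condition it suffices that $\sum w_i^{2\gamma}$ have a moment of order $p=3/2$ for $\gamma$ near $\gamma_s$. Now $e^{-\chi(\gamma)Y}\sum w_i^{2\gamma}-1$ is a pure jump martingale. By the Burkholder inequality its $p$th absolute moment is at most a constant times the expected sum of the $p$th powers of its jumps. With $\boldsymbol{e}$ a unit vector, that sum is
\begin{equation}
\int_0^Y\ud Y'e^{[\chi(p\gamma)-p\chi(\gamma)]Y'}\int\frac{\ud^2\zt}{2\pi}\frac{\big||\zt|^{2\gamma}+|\boldsymbol{e}-\zt|^{2\gamma}-1\big|^p}{\zt^2(\boldsymbol{e}-\zt)^2},
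\end{equation}
which is finite because $p\gamma<1$.

Since $6/5<2\gamma_s<3/2$, statement (b) with $2\gamma_s\beta=3/2$ gives
\begin{equation}\label{eq:W}
\E\,W_Y^{6/5}\le Cq_Y^{6/5}
\end{equation}
for integer $Y>1$. This extends to all $Y\ge0$, because subadditivity of the power $4/5$ gives $\E W_{Y+\tau}^{6/5}\le e^{\chi(3/5)\tau}\E W_Y^{6/5}$, and $W_0=1$.

Next let $f$ be continuous, with $0<f(u)\le\min(C_fu^{7/4},1)$. We claim that
\begin{equation}\label{eq:wave}
\lim_{Y\to\infty}\E\prod_i\big[1-f(\rho w_i/q_Y)\big]=\Phi\big(A[f]\rho^2\big),\qquad\Phi(v)=\E\,e^{-Zv^{\gamma_s}},
\end{equation}
with $0<A[f]<\infty$. To see this, put $X=\rho W_Y/q_Y$. Arguments of $f$ larger than $1/\epsilon$ occur only if $X>1/\epsilon$. Those smaller than $\epsilon$ change the product by at most $C_f\epsilon^{1/4}X^{3/2}$. By \nr{eq:W} we may therefore approximate $f$ by functions of compact support, uniformly in $Y$. For these, (a) and the Poisson formula give \nr{eq:wave}, since $Z\rho^{2\gamma_s}$ can be scaled out of $\int\ud\omega/\omega^2$.

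The constant $A[f]$ is positive because $f$ is. It is finite because, by \nr{eq:W}, the average tends to one as $\rho\to0$, uniformly in $Y$. So far $Y$ runs over the multiples of a step. A continuous function that converges along the multiples of every step has a limit~\cite{Kingman}, which proves the claim.

We define $\qs^2(Y)=A[T_0]q_Y^2$, so that $S_Y(\rho/\qs)\to\Phi(\rho^2)$. Since $A$ is monotonic, \nr{eq:init} gives $A[T_0]\asymp1$. We also have
\begin{equation}\label{eq:T}
c\min(r^2q_Y^2,1)\le T_Y(r)\le C(rq_Y)^{6/5},\qquad|(r\partial_r)^jS_Y|\le C_jT_Y\quad(j\ge1).
\end{equation}
The upper bound follows from $T_Y\le\E\min\{1,C(rW_Y)^{3/2}\}$, the inequality $\min(1,x)\le x^{4/5}$, and \nr{eq:W}. For the lower bound, \nr{eq:init} and \nr{eq:wave} give $T_Y(1/q_Y)\ge c$. This extends to larger $r$ because $T_Y$ is increasing. It extends to smaller $r$ because $\sqrt{2\nc T_Y}$ is the root mean square distance between $V_\xt$ and $V_\yt$, so that $T_Y(jr)\le j^2T_Y(r)$ for integer $j$. Finally, write $S_Y=\E e^{-\Sigma}$ with $\Sigma=\sum_i\Gamma(rw_i)$. By \nr{eq:init}, the $j$th logarithmic derivative of $e^{-\Sigma}$ is at most $C_j(\Sigma+\Sigma^j)e^{-\Sigma}\le C_j'(1-e^{-\Sigma})$ in modulus. This last bound also shows that $S_Y(\rho/\qs)$ converges together with all its derivatives.

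We now perturb the amplitude at a rapidity $Y'\le Y$. Differentiating \nr{eq:cascade} for a cascade of length $Y-Y'$ gives the solution of the linearized BK equation,
\begin{gather}
\delta T_Y(r)=\int P^r_{YY'}(\ud u)\,\frac{\delta T_{Y'}(u)}{T_{Y'}(u)},\label{eq:resp}\\
P^r_{YY'}(\ud u)=\E\sum_i\delta(u-rw_i)\,\ud u\;T_{Y'}(rw_i)\prod_{j\ne i}S_{Y'}(rw_j).
\end{gather}
The measure $P$ is the probability that exactly one dipole scatters and that it has size $u$. Its total mass is thus at most $T_Y(r)$, and $u\le rW_{Y-Y'}$ in every cascade. Splitting the integral at $u=1/q_{Y'}$ we obtain our main estimate,
\begin{equation}\label{eq:key}
\int P^r_{YY'}(\ud u)\Big(u+\frac1{q_{Y'}}\Big)\le\frac{2T_Y(r)}{q_{Y'}}+2q_{Y'}^{1/5}\,\E(rW_{Y-Y'})^{6/5}\le C\,\frac{(rq_Y)^{6/5}}{q_{Y'}} .
\end{equation}
Very large and very small $u$ are unimportant:
\begin{equation}\label{eq:tight}
\int_{u\notin[\epsilon,1/\epsilon]}P^r_{YY'}(\ud u)\,(1+u)\le C_{Y'}\,\epsilon^{1/5}(rq_Y)^{6/5}\qquad(\epsilon<1).
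\end{equation}
For $u>1/\epsilon$ this follows from $u\le\epsilon^{1/5}(rW_{Y-Y'})^{6/5}$. For $u<\epsilon$ we use $T_{Y'}(u)\le Ce^{\chi(7/8)Y'}u^{7/4}$, a consequence of \nr{eq:init} and \nr{eq:cascade}. The probability that such a dipole scatters is then at most $\E\min\{1,C_{Y'}\epsilon^{1/4}(rW_{Y-Y'})^{3/2}\}$, and we again use $\min(1,x)\le x^{4/5}$.

To find the limit of $P$, fix $Y'$ and take $f_\theta=T_{Y'}(1+\theta h)$, with $h$ continuous and of compact support in $(0,\infty)$. For small complex $\theta$ we have $|1-f_\theta|\le1$. The average $\E\prod_i[1-f_\theta(\rho w_i/\qs(Y))]$ over a cascade of length $Y-Y'$ is therefore analytic in $\theta$ and bounded by one. For small real $\theta$ it converges by \nr{eq:wave} to $\Phi(\rho^2A[f_\theta]/A[f_0])$. By Vitali's theorem its derivative at $\theta=0$ converges too. Hence
\begin{equation}\label{eq:psi}
P^{\rho/\qs(Y)}_{YY'}\;\to\;-\rho^2\Phi'(\rho^2)\,\psi_{Y'},\qquad\int\psi_{Y'}(\ud u)\,h(u)=\partial_\theta\ln A[f_\theta]\Big|_{\theta=0},
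\end{equation}
where $\psi_{Y'}$ is a positive measure that does not depend on $\rho$. By \nr{eq:tight}, the convergence holds for all continuous test functions bounded by a multiple of $1+u$. Thus every such perturbation eventually becomes a pure shift of $\ln\qs^2$.

The measure $\psi_{Y'}$ inherits the bounds \nr{eq:key} and \nr{eq:tight}, with $rq_Y$ replaced by one. Scale invariance fixes its normalization. Indeed, $\delta T=r\partial_rT$ solves \nr{eq:resp} exactly, and letting $Y\to\infty$ we get the sum rule
\begin{equation}\label{eq:sum}
\int\psi_0(\ud u)\,\frac{uT_0'(u)}{2T_0(u)}=1 .
\end{equation}

\section{Sources of fluctuations}
\label{sec:noise}

Since the background is uniform and isotropic, we only need the dipole operator averaged over its position and orientation. This average is real, and its fluctuation $\delta T_Y(r)$ obeys a closed linear equation. There are two sources: the initial value $\varepsilon_0=\delta T_0/T_0$, and the averaged noise $\ud\varepsilon_Y=-\ud M/T_Y$. The noise increments are uncorrelated with each other and with $\varepsilon_0$. We write
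\begin{equation}
\langle\varepsilon_0(u)\varepsilon_0(v)\rangle=\frac{G(u,v)}{\nc^2S_\perp},\qquad\langle\ud\varepsilon_Y(u)\,\ud\varepsilon_Y(v)\rangle=\frac{H_Y(u,v)}{\nc^2S_\perp}\,\ud Y .
\end{equation}
Both kernels are covariances, so bounds on their diagonals bound them everywhere.

The kernel $H_Y$ contains correlators of up to six Wilson lines, but unitarity lets us bound it by the dipole alone. Put $\xt=\yt+\ut$ in \nr{eq:dm}, subtract the unit matrix from both terms in the trace, and integrate $\yt$ over the area. Each term becomes a convolution of $\Kt_{\yt+\ut}-\Kt_\yt$ with $V_\yt^\dag V_{\yt+\ut}-1$ or $V_{\yt+\ut}V_\yt^\dag-1$. The conjugation by $V_\zt$ in the second term does not change its norm.

The Fourier transform of $\Kt_{\yt+\ut}-\Kt_\yt$ has modulus $2\pi|e^{i\kt\cdot\ut}-1|/|\kt|\le2\pi u$. Each of the two matrix functions has mean squared norm $2\nc T_Y(u)S_\perp$. Plancherel's theorem and $\sum_a|\trace t^aX|^2\le\frac12\trace XX^\dag$ then bound the variance of the area averaged noise by
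\begin{equation}
\frac{\ud Y}{\pi\nc^3S_\perp^2}\cdot\frac12\cdot4\,(2\pi u)^2\cdot2\nc T_Y(u)S_\perp=\frac{16\pi u^2T_Y(u)}{\nc^2S_\perp}\,\ud Y .
\end{equation}
Averaging over the orientation can only reduce this. With \nr{eq:T} we obtain
\begin{equation}\label{eq:H}
H_Y(u,u)\le\frac{16\pi u^2}{T_Y(u)}\le C\Big(u+\frac1{q_Y}\Big)^2 .
\end{equation}
The same estimate for the difference of two nearby dipoles shows that $H_Y$ is continuous.

The initial covariance is the dipole--dipole correlator of the MV model~\cite{DMW}. Take dipoles $(\xt,\yt)$ and $(\xt',\yt')$ of sizes $u$ and $v$, with centers a distance $R$ apart, and put
\begin{equation}
a=\Gamma_{\xt\yt}+\Gamma_{\xt'\yt'},\qquad a'=\Gamma_{\xt\yt'}+\Gamma_{\xt'\yt},\qquad F=a'-\Gamma_{\xt\xt'}-\Gamma_{\yt\yt'}.
\end{equation}
Let $\mathcal C$ be their connected correlator, and let $\Delta=\langle\trace(V_\xt V_\yt^\dag V_{\xt'}V_{\yt'}^\dag)\rangle/\nc-e^{-at}$. At large $\nc$ the Fierz identity gives $\partial_t\mathcal C=-a\,\mathcal C-F\Delta/\nc^2$ and $\partial_t\Delta=-a'\Delta-Fe^{-at}$. Both quantities vanish at $t=0$. Integrating to $t=1$ we find
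\begin{equation}\label{eq:Gint}
T_0(u)T_0(v)\,G(u,v)=\int\ud^2\boldsymbol{R}\;\overline{F^2\int_0^1\ud\tau\,(1-\tau)\,e^{-a(1-\tau)-a'\tau}},
\end{equation}
where the bar is the average over both orientations. In particular $G>0$. We now show that
\begin{equation}\label{eq:G}
G(u,u)\le CL(1+u)^2,\qquad\lim_{L\to\infty}\frac{G(u,v)}{L}=\frac\pi2\,\frac{u^2}{e^{u^2}-1}\,\frac{v^2}{e^{v^2}-1},
\end{equation}
the limit being uniform on compact subsets of $(0,\infty)^2$. The estimates also show that $G$ is continuous.

Take first $u=v$ and $R\le4\max(u,1)$. Since $F$ is proportional to the covariance of $B_\xt-B_\yt$ and $B_{\xt'}-B_{\yt'}$, the Cauchy--Schwarz inequality gives $|F|\le a$. The $\tau$ integral is at most $\min(1,a^{-2})$. The integrand in \nr{eq:Gint} is thus at most $\min(a^2,1)\le CT_0(u)^2$, and this region contributes at most $C(1+u)^2$ to $G$.

For larger $R$ all distances between the two dipoles exceed $3R/4$. Since $F$ is a second difference of $\Gamma$, eq.~\nr{eq:gamma} gives
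\begin{equation}
|F|\le Cu^2\,\frac{\ell(R)}{L}\,e^{-mR/2},\qquad a'\ge c\,\frac{\ell(R)}L\min(R,1/m)^2 .
\end{equation}
Moreover $a'\ge a$, so $a(1-\tau)+a'\tau\ge(a+a'\tau)/2$ and the $\tau$ integral is at most $2e^{-\Gamma(u)}/a'$. This region therefore contributes to \nr{eq:Gint} at most
\begin{equation}
Cu^4e^{-\Gamma(u)-2mu}\int_{R>4}\ud^2\boldsymbol{R}\,\frac{\ell(R)\,e^{-mR/2}}{L\min(R,1/m)^2}\le CL\,u^4e^{-\Gamma(u)-2mu}.
\end{equation}
For $u\le1$ we have $u^4\le CT_0^2$. For $u\ge1$ we have $\Gamma(u)\ge c\min(u,1/m)$, hence $\Gamma(u)+2mu\ge c\sqrt u$. In both cases the contribution is at most $CLT_0^2$, which proves the bound in \nr{eq:G}.

For the limit, keep $u$ and $v$ in a compact set. By the same estimates, bounded $R$ and $R>1/m$ contribute $O(1)$. For $1\ll R<1/m$ we have
\begin{equation}
F=\frac2L\big[\ell(R)\,\ut\cdot\vt+O(1)\big],\qquad a'=\frac{2R^2}{L}\big[\ell(R)+O(1)\big]\big[1+O(1/R)\big].
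\end{equation}
Here $a'\ge cR$ is large, so the $\tau$ integral equals $[1+O(1/R)]e^{-a}/a'$. After the angular average the leading integrand is $u^2v^2e^{-a}\ell/(LR^2)$. Since $\ud^2\boldsymbol{R}/R^2=\pi|\ud\ell|$ and $\ell$ runs up to $L[1+o(1)]$, the integral is $\frac\pi2Lu^2v^2e^{-u^2-v^2}+o(L)$. This proves \nr{eq:G}. The factor $L$ comes from a $1/R^2$ tail of the kind found in Ref.~\cite{AGM}.

\section{Width of the multiplicity distribution}
\label{sec:mult}

By \nr{eq:resp}, the linearized Langevin equation has the solution
\begin{equation}
\delta T_Y(r)=\int P^r_{Y0}(\ud u)\,\varepsilon_0(u)+\int_0^Y\!\!\int P^r_{YY'}(\ud u)\,\ud\varepsilon_{Y'}(u).
\end{equation}
Set $r=\rho/\qs(Y)$. By \nr{eq:key}, \nr{eq:H} and \nr{eq:G}, the first term contributes at most $CL\rho^{12/5}$ to $\nc^2S_\perp\langle\delta T_Y^2\rangle$, and the noise at $Y'$ at most $C\rho^{12/5}q_{Y'}^{-2}\ud Y'$. The latter bound is integrable in $Y'$ and independent of $Y$. For each $Y'$ the kernels are continuous and bounded by a multiple of $(1+u)(1+v)$, so we may use \nr{eq:psi}. By dominated convergence we obtain, in mean square,
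\begin{equation}\label{eq:shift}
\delta T_Y(\rho/\qs)\to-\rho^2\Phi'(\rho^2)\,\zeta,\qquad\zeta=\int\psi_0(\ud u)\,\varepsilon_0(u)+\int_0^\infty\!\!\int\psi_{Y'}(\ud u)\,\ud\varepsilon_{Y'}(u).
\end{equation}
In each event the averaged amplitude is therefore the mean amplitude with $\ln\qs^2$ shifted by a random amount $\zeta$, which does not depend on energy. Its variance is $\sigma^2/(\nc^2S_\perp)$, where
\begin{equation}\label{eq:sigma}
\sigma^2=\iint\psi_0(\ud u)\psi_0(\ud v)\,G(u,v)+\int_0^\infty\!\ud Y'\iint\psi_{Y'}(\ud u)\psi_{Y'}(\ud v)\,H_{Y'}(u,v).
\end{equation}

The first term is strictly positive, because $G>0$ and $\psi_0\ne0$ by \nr{eq:sum}. The second lies between zero and a constant independent of $L$. To evaluate the first at large $L$, note that by \nr{eq:tight} and \nr{eq:G} sizes outside $[\epsilon,1/\epsilon]$ contribute at most $C\epsilon^{1/5}L$. Inside this interval $G/L$ converges uniformly to the product in \nr{eq:G}. Its factors $u^2/(e^{u^2}-1)$ are the limits of $uT_0'/(2T_0)$, which is precisely the function whose integral is fixed by the sum rule \nr{eq:sum}. We thus need no further knowledge of $\psi_0$, and
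\begin{equation}\label{eq:sigmaL}
\sigma^2=\frac{\pi L}{2}\,[1+o(1)]=\frac{4\pi}{Q_0^2}\,[1+o(1)]\qquad(L\to\infty).
\end{equation}

It remains to insert this into \nr{eq:n}, at fixed $L$. Write $\partial=r\partial_r$, so that $\nabla^2=r^{-2}\partial^2$, and let $S_1$ and $S_2$ be the mean dipoles of the two nuclei. Up to a common constant, and after two integrations by parts,
\begin{align}
\bar n&=\int\frac{\ud r}{r^3}K_0(mr)\,\partial^2(S_1^2)\,\partial^2(S_2^2),\\
\delta n&=-2\int\frac{\ud r}{r}\,S_1\,\delta T_1\;\partial^2\Big[\frac{K_0(mr)}{r^2}\,\partial^2(S_2^2)\Big]+(1\leftrightarrow2).
\end{align}
In each term we put $r=\rho/\qs$, using the scale of the nucleus that fluctuates, and divide by $\qs^2\ln\qs$. The ratio $K_0(m\rho/\qs)/\ln\qs$ tends to one and its logarithmic derivatives tend to zero. All of them are bounded by a multiple of $1+|\ln\rho|$. By \nr{eq:T} and the bound $\langle\delta T^2\rangle^{1/2}\lesssim\rho^{6/5}$ found above, the integrands are dominated in root mean square by a multiple of
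\begin{equation}
(1+|\ln\rho|)\min(\rho^{2/5},\rho^{-4/5})\,\frac{\ud\rho}{\rho}.
\end{equation}
We may therefore take $Y\to\infty$ under the integrals. The mean becomes proportional to $\ln\qs$ times
\begin{equation}\label{eq:F}
\mathcal F(Q_1^2,Q_2^2)=\int\ud^2\rt\;\nabla^2\big[\Phi(Q_1^2r^2)^2\big]\,\nabla^2\big[\Phi(Q_2^2r^2)^2\big],
\end{equation}
where $Q_{1,2}=\qs(Y\pm y)$. By \nr{eq:shift}, the fluctuation is the corresponding shift of its arguments,
\begin{equation}\label{eq:dn}
\frac{\delta n(y)}{\bar n(y)}\to\eta_1\zeta_1+\eta_2\zeta_2,\qquad\eta_i=\frac{\partial\ln\mathcal F}{\partial\ln Q_i^2},
\end{equation}
with independent $\zeta_1$ and $\zeta_2$. The function $\mathcal F$ is symmetric and homogeneous of degree one. It is evidently positive for $Q_1=Q_2$, and we shall see in Sec.~\ref{sec:rap} that it is positive everywhere. At midrapidity $\eta_1=\eta_2=1/2$, and we arrive at our main result:
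\begin{equation}\label{eq:main}
k_\infty\equiv\lim_{Y\to\infty}k(Y)=\frac{2\nc^2S_\perp}{\sigma^2},\qquad0<\sigma^2<\infty,
\end{equation}
for every $L\ge1$. By \nr{eq:sigmaL},
\begin{equation}\label{eq:mainL}
k_\infty=\frac{\nc^2Q_0^2S_\perp}{2\pi}\,[1+o(1)]\qquad\text{for }Q_0/m\to\infty .
\end{equation}
Unlike in \nr{eq:old}, no cutoff at the saturation scale has been imposed, and the coefficient is calculated.

The result is easy to understand in terms of flux tubes. Their number $\qs^2S_\perp$ does grow with energy, but they are not independent. A region that starts with a larger saturation scale keeps it, because the evolution is scale invariant, and all the flux tubes that later form there share the excess. The noise at rapidity $Y'$ adds at most a constant times $\ud Y'/[\nc^2\qs^2(Y')S_\perp]$ to the relative variance. The estimate \nr{eq:old} has the size of this bound for the last unit of rapidity, whereas the total is dominated by the beginning of the evolution.

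The upper bound on $k$ extends to the full classical Yang--Mills multiplicity under one assumption, which we do not derive. Suppose that at high energy its mean depends on the initial ensembles, also to first order in a change of them, only through $Q_1$ and $Q_2$. This is the content of the expression for $\bar n$ in \nr{eq:old} with a universal $f_N$. Let $\zeta^0_1$ be the first term of $\zeta_1$ in \nr{eq:shift}, and reweight the initial ensemble of nucleus 1 by $1+\theta\zeta_1^0$. To first order this shifts $\ln Q_1^2$ by $\theta\langle(\zeta^0_1)^2\rangle$. By symmetry and dimensional analysis it follows that $\langle\delta n\,\zeta_1^0\rangle/\bar n\to\langle(\zeta_1^0)^2\rangle/2$, and likewise for nucleus 2. Bessel's inequality then gives $\liminf 1/k\ge\langle(\zeta_1^0)^2\rangle/2$. Under this assumption \nr{eq:mainL} remains an upper bound on $k$ beyond $k_\perp$-factorization.

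\section{Rapidity dependence}
\label{sec:rap}

For gluons at different rapidities we use the prescription of Refs.~\cite{GLV,Lappi}, in which the spectra are evaluated along one Langevin trajectory for each nucleus. The same $\zeta_1$ and $\zeta_2$ then appear in \nr{eq:dn} for every $y$. In the limit $Q_1^2/Q_2^2=e^{2\lambda y}$ and $\eta_1+\eta_2=1$. The difference
\begin{equation}
\alpha(y)=\eta_1-\eta_2=\frac1\lambda\frac{\ud}{\ud y}\ln\mathcal F(e^{\lambda y},e^{-\lambda y})
\end{equation}
is determined by the limiting shape of the mean rapidity distribution. For any fixed $y$ and $y'$ we obtain
\begin{equation}\label{eq:rap}
\lim_{Y\to\infty}\frac{\langle\delta n(y)\,\delta n(y')\rangle}{\bar n(y)\,\bar n(y')}=\frac{1+\alpha(y)\alpha(y')}{k_\infty}.
\end{equation}
Events thus differ only by an overall normalization and by a shift of the whole distribution in rapidity. In our units $|y-y'|\gtrsim1$ corresponds to physical separations of order $1/\as$ or more.

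We can bound $\alpha$ without knowing the distribution of $Z$. By \nr{eq:wave}, $\Phi(Q_i^2r^2)^2$ is an average of $e^{-z_it}$, where $t=r^{2\gamma_s}$ and $z_i$ is $Q_i^{2\gamma_s}$ times a positive random variable. Put $\nu=2-1/\gamma_s$. Then $\mathcal F$ is, up to a positive constant, the average of
\begin{multline}
I=\int_0^\infty\frac{\ud t}{t^{1+1/\gamma_s}}\,(z_1^2t^2-z_1t)(z_2^2t^2-z_2t)\,e^{-(z_1+z_2)t}\\
=\mathrm{const}\times\frac{z_1z_2}{(z_1+z_2)^\nu}\big[1+\kappa(1-d^2)\big],
\end{multline}
where $d=(z_2-z_1)/(z_1+z_2)$ and $\kappa=\nu(1+\nu)/[4(1-\nu)]$. The constant is positive since $0<\nu<1$, and so $\mathcal F>0$. Furthermore, $\alpha$ is the average with weight $I$ of
\begin{equation}
\gamma_s(z_1\partial_{z_1}-z_2\partial_{z_2})\ln I=\gamma_s\,d\,\Big[\nu+\frac{2\kappa(1-d^2)}{1+\kappa(1-d^2)}\Big].
\end{equation}
We have $\nu<0.407$ and $\kappa<0.242$. Dropping the denominator and maximizing the resulting cubic in $d$ gives
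\begin{equation}
|\alpha(y)|\le\frac{2\gamma_s}{3}\,\frac{(\nu+2\kappa)^{3/2}}{\sqrt{6\kappa}}<0.3 .
\end{equation}
The correlation \nr{eq:rap} therefore lies between $0.91/k_\infty$ and $1.09/k_\infty$, however far apart the two rapidities are. In the Gaussian approximation~\cite{DGLV} the same ratio is of order $1/(\nc^2\qs^2S_\perp)$ and vanishes at high energy.

\section{Conclusion}

JIMWLK evolution turns the color charge fluctuations of the initial condition into a permanent fluctuation of the saturation scale. As a result the parameter $k$ of the glasma tends to the constant \nr{eq:main}, as KNO scaling of the second moment requires, and the multiplicity correlation persists over any fixed rapidity interval. No fluctuations of the nuclear geometry are needed for this.

We have derived these results at fixed coupling, at leading order in $1/\nc^2$, and for the $k_\perp$-factorized multiplicity. We have not computed the higher cumulants, which start at higher orders in $1/\nc$, or the rate at which the limit is approached. The limit $Y\to\infty$ at fixed $\nc$ also remains open, as does the case of a running coupling, which breaks the scale invariance behind the sum rule \nr{eq:sum}.

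\end{document}
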